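# The inverse spectral problem for the finite Hilbert transform on two measurable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which spectral types are possible for the finite Hilbert transform $\mathcal H:L^2(J)\to L^2(E)$ between two disjoint measurable sets. A positive operator of norm one and uniform multiplicity is unitarily equivalent to some $\mathcal H^*\mathcal H$ if and only if its spectrum is $[0,1]$ and neither $0$ nor $1$ is an eigenvalue. Every such operator with simple spectrum is obtained from two adjacent intervals by deleting a symmetric set of arbitrarily small measure. The proof combines an exact inverse spectral formula, uniform estimates near the common endpoint, and a convex integration scheme.

**Contents.** 1. Introduction. 2. Restrictions on the spectrum of $\mathcal H^*\mathcal H$. 3. Integral operator $G_\mu$ and its spectral measure. 4. Small $x$ asymptotics of the weight. 5. Two deformations of an admissible state. 6. Solution of the inverse problem. A. Asymptotics of $\psi_\lambda$.

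## 1 Introduction

Let $J,E\subset\mathbb R$ be disjoint measurable sets of positive measure. The finite Hilbert transform (FHT) from $J$ to $E$ is
$$
\mathcal H=\mathcal H_{J,E}:L^2(J)\to L^2(E),\qquad (\mathcal Hf)(y)=\frac1\pi\int_J\frac{f(x)}{x-y}\,dx .
$$
It is a block of the unitary Hilbert transform on the line, so $\mathcal H^*\mathcal H$ is a positive contraction. The problem of determining the nature of its spectrum is posed for multi-intervals in [1] and for measurable sets in [5].

The spectral theory of the FHT began with the case $J=E$, see [9]. Disjoint sets entered through the interior problem of tomography. For separated multi-intervals the spectrum is discrete [3]. For two adjacent intervals it is $[0,1]$, simple and purely absolutely continuous [1, 8]. The case $J\cup E=\mathbb R$ is diagonalized in [4].

For general multi-intervals, Bertola, Katsevich and Tovbis [5] proved that there is no singular continuous spectrum and that eigenvalues accumulate only at $0$. If there are common endpoints, the absolutely continuous spectrum is $[0,1]$, and its multiplicity is their number. If $J\cup E$ is an interval, there are at most finitely many eigenvalues [2].

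These results use a commuting differential operator or a Riemann–Hilbert problem with finitely many singular points. Neither is available for general sets. In this paper we reverse the question: we prescribe the operator and construct the sets. Three difficulties arise.

1. Singular spectrum is unstable even under rank one perturbations, so the prescribed measure class must be attained exactly.
2. For $E=-J$ the FHT is a positive Hankel operator, and an exact inverse theory exists [12]. But it produces a measure in place of $\chi_J\,dx$, with no bound on its density. The density is hardest to control near the common endpoint $x=0$.
3. The density must take only the values $0$ and $1$.

An operator has *uniform multiplicity* $d\in\{1,2,\dots,\infty\}$ if it is a direct sum of $d$ copies of an operator with simple spectrum. We prove the following.

1. **Classification (Theorem 6.3).** A positive operator $T$ of norm one and uniform multiplicity is unitarily equivalent to some $\mathcal H_{J,E}^*\mathcal H_{J,E}$ if and only if $\operatorname{Sp}T=[0,1]$ and $0,1$ are not eigenvalues of $T$.
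2. **One common endpoint suffices (Theorem 6.1).** For simple spectrum one can take $J\subset(0,1)$ and $E=-J$, with $|J|$ arbitrarily close to $1$.
3. **Other operators (Corollary 6.4).** Every positive contraction without the eigenvalues $0,1$ is a direct summand of some $\mathcal H^*\mathcal H$. Every measurable function $(0,1)\to\{0,1,\dots,\infty\}$ is the multiplicity function of the absolutely continuous part of some $\mathcal H^*\mathcal H$.

The sets we construct are only known to be measurable. We do not classify operators of norm less than one or of non-uniform multiplicity.

The closest earlier results are the inverse spectral theorems for Hankel operators of Megretskii, Peller and Treil [10] and of Pushnitski and Treil [12]. There the symbol, or the defining measure, is unrestricted. We use the involution of [12], and our functions $\psi_\lambda$ are close to the generalized eigenfunctions of [11]. The idea of replacing a smooth spectral measure by the target in small portions is modelled on Totik's theorem for orthogonal polynomials on the circle [14], [13, §2.10]. The use of fast oscillations to reach extreme values comes from convex integration, see e.g. [6].

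Section 2 proves the necessity of the conditions. In Section 3 we derive a Gelfand–Levitan type formula for the weight that corresponds to a perturbed spectral measure. Section 4 contains the main estimate, which controls this weight near $x=0$. Section 5 constructs two deformations: the first moves the spectral measure towards the target, and the second moves the weight towards a characteristic function. They are iterated in Section 6. The asymptotics of the generalized eigenfunctions are derived in the Appendix.

## 2 Restrictions on the spectrum of $\mathcal H^*\mathcal H$

Let $H$ be the Hilbert transform on the line, so that $\mathcal H=\chi_EH\chi_J$ and $\mathcal H^*=-\chi_JH\chi_E$. The Hardy space $H^2$ of the upper half-plane consists of the functions $Hf+if$ with real $f\in L^2$.

**Theorem 2.1.** *The points $0$ and $1$ are not eigenvalues of $\mathcal H^*\mathcal H$. If $\|\mathcal H\|=1$, then $\operatorname{Sp}(\mathcal H^*\mathcal H)=[0,1]$.*

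*Proof.* It suffices to consider real $f\in L^2(J)$. If $\mathcal Hf=0$, then $Hf+if$ vanishes on $E$, so $f=0$. If $\|\mathcal Hf\|=\|f\|$, then $Hf=0$ off $E$. Hence $(Hf+if)^2\in H^1$ is real on the line, and again $f=0$.

Now let $f_n\in L^2(J)$ be real unit vectors with $\|\mathcal Hf_n\|\to1$, and put $\Phi_n=f_n-iHf_n\in H^2$. We write $\approx$ if the difference tends to $0$ in $L^2$ on the indicated set. Then $\Phi_n\approx\overline{\Phi_n}$ on $J$, $\Phi_n\approx-\overline{\Phi_n}$ on $E$, and $\Phi_n\approx0$ elsewhere.

Fix $\lambda\in(0,1)$ and let $\alpha>1$ solve $\alpha+\alpha^{-1}=2/\lambda$. Let $\Theta$ be the outer function with $|\Theta|=\alpha$ on $E$ and $|\Theta|=1$ off $E$. Define functions in $H^2$ by
$$
p=\Phi_n\Theta,\qquad q=\Phi_n/\Theta,\qquad F_1=\frac{\alpha q-p/\alpha}{\alpha-\alpha^{-1}},\qquad F_2=\frac{p-q}{i(\alpha-\alpha^{-1})}.
$$
We have $q\approx\bar p$ on $J$ and $q\approx-\bar p/\alpha^2$ on $E$. Substitution gives
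$$
\operatorname{Im}F_2\approx0,\quad \operatorname{Re}F_2\approx-\lambda\operatorname{Im}F_1\ \text{ on }J;\qquad
\operatorname{Im}F_1\approx0,\quad \operatorname{Re}F_1\approx\lambda\operatorname{Im}F_2\ \text{ on }E.
$$
Also $F_1\approx F_2\approx0$ off $J\cup E$. Thus $g_1=\chi_J\operatorname{Im}F_1$ and $g_2=\chi_E\operatorname{Im}F_2$ satisfy $\mathcal Hg_1\approx\lambda g_2$ and $\mathcal H^*g_2\approx\lambda g_1$. Since $F_1+i\alpha F_2=p$ and $\|p\|\ge1$, the norms $\|g_1\|$ are bounded below for large $n$. Hence $\lambda^2\in\operatorname{Sp}(\mathcal H^*\mathcal H)$. ∎

## 3 Integral operator $G_\mu$ and its spectral measure

### 3.1 The spectral map

Let $\mathcal M$ be the set of finite positive measures $\mu$ on $(0,\infty)$ with bounded support for which
$$
(G_\mu f)(x)=\int\frac{f(y)}{x+y}\,d\mu(y)
$$
is bounded on $L^2(\mu)$. Boundedness is equivalent to $\mu((0,a))=O(a)$, see [12]. Let $\mu^\sharp$ be the spectral measure of $G_\mu$ for the vector $1$, and let $X$ denote multiplication by $x$.

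**Lemma 3.1** (Pushnitski–Treil [12]). *For $\mu\in\mathcal M$, the operator $G_\mu$ is positive and injective, $1$ is cyclic, $\mu^\sharp\in\mathcal M$, and $\mu^{\sharp\sharp}=\mu$. The unitary $U:L^2(\mu)\to L^2(\mu^\sharp)$ that diagonalizes $G_\mu$ and fixes $1$ satisfies $UX=G_{\mu^\sharp}U$.*

*Proof.* Write $G=G_\mu$ and $\Pi_1=\langle\cdot,1\rangle1$. Then $G=\int_0^\infty e^{-sX}\Pi_1e^{-sX}ds$, which is positive and injective by the uniqueness of the Laplace transform. From $XG+GX=\Pi_1$ we get $X=\int_0^\infty e^{-sG}\Pi_1e^{-sG}ds$. Since $X$ is injective, $1$ is cyclic for $G$. The same formula shows that $UXU^{-1}$ has the kernel $1/(\lambda+\lambda')$. ∎

For a bounded function $w\ge0$ that vanishes on $(1,\infty)$, put
$$
\mu_w=\pi^{-1}w\,dx,\qquad G_w=G_{\mu_w},\qquad \sigma_w=\mu_w^\sharp .
$$
If $J\subset(0,1)$, reflection of $E=-J$ shows that
$$
\mathcal H_{J,-J}^*\mathcal H_{J,-J}\ \text{ is unitarily equivalent to }\ G_{\chi_J}^2. \tag{3.1}
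$$

If $w_n\to w$ weak-$*$ in $L^\infty(0,1)$, then $\sigma_{w_n}\to\sigma_w$ weakly. Indeed, the supports are uniformly bounded, and the $l$-th moment of $\sigma_w$ is the integral of $w(x_0)\cdots w(x_l)$ against the integrable kernel $\pi^{-l-1}\prod_{i<l}(x_i+x_{i+1})^{-1}$.

### 3.2 Backgrounds and generalized eigenfunctions

A *background* of *level* $c\in(0,1)$ is a smooth function $v\ge0$ on $(0,\infty)$ that equals $c$ near $0$ and vanishes on $[1,\infty)$. Put $\tilde v(t)=v(e^{-t})$.

The map $f\mapsto e^{-t/2}f(e^{-t})$ identifies $L^2(\mu_v)$ with $L^2(\mathbb R,\tilde v\,dt/\pi)$. In this space $G_v$ has the kernel $1/(2\cosh\frac{t-s}2)$. If $\tilde v$ is replaced by the constant $c$, it becomes the Fourier multiplier $c/\cosh\pi\xi$. Our convention is $\hat f(\xi)=\int f(s)e^{i\xi s}ds$.

For $\lambda>0$ let $u_\lambda=(\lambda+G_v)^{-1}1$, so that $Uu_\lambda=1/(\lambda+\cdot)$. We extend $u_\lambda$ to $\mathbb C\setminus(-\infty,0]$ and define $\psi_\lambda$ by
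$$
u_\lambda(z)=\frac1\lambda\Big(1-\int\frac{u_\lambda(y)}{z+y}\,d\mu_v(y)\Big),\qquad \psi_\lambda(t)=e^{t/2}u_\lambda(e^{-t}). \tag{3.2}
$$
For $0<\lambda<c$ define $k=k(\lambda,c)>0$ by $\lambda\cosh\pi k=c$. The next two propositions are proved in Appendix A.

**Proposition 3.2.** *Let $v$ be a background of level $c$.*

1. *For any constant $c_*>\lambda$ and $k_*=k(\lambda,c_*)$,*
$$
\psi_\lambda''(t)+k_*^2\psi_\lambda(t)=\frac1\lambda\int R(t-s)\,(\tilde v(s)-c_*)\,\psi_\lambda(s)\,ds. \tag{3.3}
$$
*The kernel $R$ depends only on $k_*$, and $|R(t)|\le Ce^{-3|t|/2}$ locally uniformly in $k_*>0$.*
2. *Locally uniformly in $\lambda\in(0,c)$, the function $\psi_\lambda$ is bounded on $\mathbb R$, and $\psi_\lambda(t)=\operatorname{Re}(A(\lambda)e^{ikt})+o(1)$ as $t\to\infty$.*
3. *For $g\in L^1\cap L^2(\tilde v\,dt)$ and $\sigma_v$-a.e. $\lambda\in(0,c)$, we have $(Ug)(\lambda)=\pi^{-1}\int g\psi_\lambda\tilde v\,dt$. In particular, $(Uf)(\lambda)=\int f u_\lambda\,y^{-1}d\mu_v(y)$ for bounded $f(y)$.*
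4. *On $(0,c)$ the measure $\sigma_v$ has the continuous positive density $\rho_v=2|\partial_\lambda k|/(c|A|^2)$.*

Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Given $c'\in(c,1)$ and $a\in C_0^\infty(0,1)$ with $0\le a\le v$, consider the backgrounds of level $c'$
$$
v_n(x)=v(x)+a(x)\cos nx+(c'-c)\,\theta\big(-n^{-1}\ln x\big). \tag{3.4}
$$
Objects attached to $v_n$ carry the superscript $(n)$.

**Proposition 3.3.** *For each compact interval $W\subset(0,1)$ there is a constant $C_W$, depending only on $W$, with the following property. Suppose that*
$$
c\ge\tfrac12(1+\max W),\qquad C_W(1-c)\le1. \tag{3.5}
$$
*Then $u^{(n)}_\lambda\to u_\lambda$ locally uniformly in $\mathbb C\setminus(-\infty,0]$ and uniformly in $\lambda\in W$. The functions $\psi^{(n)}_\lambda(t)$ are bounded uniformly in $t\in\mathbb R$, $\lambda\in W$ and large $n$. Moreover,*
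$$
\limsup_{n\to\infty}\,\max_W|\rho_{v_n}/\rho_v-1|\le C_W(1-c).
$$

### 3.3 Perturbation of the spectral measure

A *state* $(v,W,b,P)$ consists of:

- a background $v$ of level $c$;
- a compact interval $W\subset(0,c)$;
- a continuous function $b>0$ on $\mathbb R$ that equals $1$ outside $W$;
- a finite positive singular measure $P$ on $W$.

We associate with it the measures
$$
\tau=b\,\sigma_v+P\in\mathcal M,\qquad \delta=\tau-\sigma_v .
$$
For $\lambda,\lambda'\in W$ and $\operatorname{Im}z>0$ put
$$
K_z(\lambda,\lambda')=\int\frac{u_\lambda u_{\lambda'}\,d\mu_v(y)}{y(y-z)},\qquad
\phi_z(\lambda)=\int\frac{u_\lambda\,d\mu_v(y)}{y(y-z)},\qquad m(z)=\int\frac{d\mu_v(y)}{y-z}.
$$
These functions extend continuously to $z=x+i0$ for $x>0$, and we write $x$ for $x+i0$. Let $K_z\delta$ be the compact operator $\gamma\mapsto\int K_z(\cdot,\lambda')\gamma(\lambda')d\delta(\lambda')$ on $C(W)$. Whenever $I+K_z\delta$ is invertible, set
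$$
M(z)=m(z)-z\int\phi_z\,(I+K_z\delta)^{-1}\phi_z\,d\delta. \tag{3.6}
$$

**Proposition 3.4.** *If $I+K_x\delta$ is invertible for all $x>0$, then $\tau^\sharp=\pi^{-1}w\,dx$ with $w(x)=\operatorname{Im}M(x)$. The function $w$ is continuous and nonnegative, and it vanishes wherever $v$ does.*

*Proof.* The Stieltjes transform of $\tau^\sharp$ equals $\int\gamma\,d\tau$, where $\gamma=(G_\tau-z)^{-1}1$. The equation for $\gamma$ extends it continuously to $(0,\infty)$. In $L^2(\sigma_v)$ it reads
$$
(G_{\sigma_v}-z)\gamma=1-\int\frac{\gamma(\lambda')\,d\delta(\lambda')}{\cdot+\lambda'} .
$$
By Lemma 3.1,
$$
(U^{-1}\gamma)(y)=\frac1{y-z}\Big(1-\int\gamma(\lambda')u_{\lambda'}(y)\,d\delta(\lambda')\Big).
$$
Proposition 3.2(3) now gives $(I+K_z\delta)\gamma=\phi_z$ on $W$. Applied to $f=1$, it gives $\int u_\lambda y^{-1}d\mu_v=1$, and so $\int u_\lambda(y-z)^{-1}d\mu_v=1+z\phi_z(\lambda)$. Therefore
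$$
\int\gamma\,d\tau=\int U^{-1}\gamma\,d\mu_v+\int\gamma\,d\delta=m(z)-z\int\phi_z\gamma\,d\delta .
$$
Near each $x>0$ this is $M(z)$, which is continuous up to the real axis. Stieltjes inversion proves the formula for $\tau^\sharp$. If $v(x)=0$, all terms in (3.6) are real. ∎

We call the state *admissible* if $I+K_x\delta$ is invertible for all $x>0$ and its *weight* $w$ satisfies $\sup w<1$. In that case
$$
\tau=\sigma_w,\qquad \tau(\mathbb R)=\pi^{-1}\textstyle\int w\,dx<1. \tag{3.7}
$$
Enlarging $W$ inside $(0,c)$ affects neither admissibility nor the weight.

**Remark 3.5.** Formula (3.6) is continuous in its data. Suppose $K^{(n)}\to K$ and $\phi^{(n)}\to\phi$ uniformly, $\delta_n\to\delta$ weakly with bounded variations, and $I+K\delta$ is invertible. If $\gamma_n$ is bounded and $(I+K^{(n)}\delta_n)\gamma_n$ converges, then by the Arzelà–Ascoli theorem a subsequence of $\gamma_n$ converges to a solution of the limiting equation. Hence $I+K^{(n)}\delta_n$ is invertible for large $n$, and the integrals in (3.6) converge.

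For all sequences considered below, $K_x^{(n)}\to0$ as $x\to\infty$ uniformly in $n$. Large $x$ therefore need no further attention.

## 4 Small $x$ asymptotics of the weight

Remark 3.5 gives no information as $x\to0$. In this section we show that there the perturbation $(b-1)\sigma_v+P$ has no effect on the weight in the limit. A further positive perturbation has a small effect, however singular it is, provided that it is weakly close to a small density.

### 4.1 A minimization problem

**Lemma 4.1.** *Let $\delta=\delta_+-\delta_-$ be a finite real measure and write $d\delta=j\,d|\delta|$. Let $L$ be a bounded operator from a Hilbert space to $L^2(|\delta|)$ such that $\int|Lg|^2d\delta_-\le(1-\beta)\|g\|^2$, where $0<\beta<1$. Then $\|(I+LL^*j)^{-1}\|\le\beta^{-1}$. For $p\in L^2(|\delta|)$ and $\gamma=(I+LL^*j)^{-1}p$,*
$$
\min_g\Big\{\|g\|^2+\int|p-Lg|^2d\delta\Big\}=\int\bar p\,\gamma\,d\delta. \tag{4.1}
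$$
*The minimizer is $g=L^*j\gamma$, and $\|g\|\le2\beta^{-1}\|p\|$.*

*Proof.* Since $I+L^*jL\ge\beta$, the minimizer is unique and $I+LL^*j$ is invertible. The Euler equation is $g=L^*j\gamma$ with $\gamma=p-Lg$, which gives (4.1).

The minimum is at most $\|p\|^2$. It is at least $\min_r\{r^2-(\|p\|+\sqrt{1-\beta}\,r)^2\}=-\beta^{-1}\|p\|^2$. So the self-adjoint operator $j(I+LL^*j)^{-1}$ has norm at most $\beta^{-1}$. Finally, $\|g\|^2=\int\bar p\gamma\,d\delta-\int|\gamma|^2d\delta$. ∎

### 4.2 The model problem

Let $\mathcal B$ be the Hilbert space with the norm $\|f\|^2=\int e^{-|s|/2}(|f|^2+|f'|^2)\,ds$. Let $\mathcal B'$ be its dual under the bilinear pairing $\langle h,f\rangle=\int hf\,ds$. The set $C_0^\infty(\mathbb R)$ is dense in $\mathcal B'$. Put
$$
e(s)=\frac1{1-e^s-i0}-\chi_{\mathbb R_-}(s),\qquad \kappa(s)=\frac1{-2\sinh(s/2)-i0}.
$$
As $|s|\to\infty$, we have $e=O(e^{-|s|})$ and $\kappa=O(e^{-|s|/2})$. Hence $\kappa\in\mathcal B'$, and multiplication by $e$ is bounded from $\mathcal B$ to $\mathcal B'$.

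Fix a compact interval $W\subset(0,c)$ and numbers $0<\beta<1\le\Lambda$. Throughout this section $C$ denotes constants that depend only on $W,c,\beta,\Lambda$. Let $b$ be continuous and equal to $1$ outside $W$, with $b\ge\beta$ and $\int_Wb\,d\lambda\le\Lambda$. Set
$$
\omega(\xi)=b(c/\cosh\pi\xi)-1,\qquad d\delta_\infty=\omega(\xi)\,d\xi/(2c).
$$
The function $\omega$ is even and supported in $\Xi=\{\pm k(\lambda,c):\lambda\in W\}$, and $|\delta_\infty|(\mathbb R)\le C$. We write $\omega(D)$ for the corresponding Fourier multiplier.

Apply Lemma 4.1 to $\delta_\infty$, the space $L^2(\mathbb R_-,c\,ds/\pi)$, the operator $Lg=c\hat g/\pi$, and $p=\hat h$ with $h\in\mathcal B'$. The hypothesis holds by the Plancherel theorem. Define
$$
(N_\infty h)(s)=\int e^{-i\xi s}\gamma(\xi)\,d\delta_\infty(\xi).
$$
The operator $N_\infty:\mathcal B'\to\mathcal B$ is compact, $\|N_\infty\|\le C$, and $\langle\bar h,N_\infty h\rangle$ is the minimum (4.1). The function $f=N_\infty h$ is entire, belongs to $L^2(\mathbb R)$, and satisfies
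$$
f=\omega(D)\big(\pi h/c-\chi_{\mathbb R_-}f\big). \tag{4.2}
$$
Finally, put $\mathcal E_\infty f=c\,ef/\pi$ and $\kappa_\infty=c\kappa/\pi$.

**Lemma 4.2.** *We have $\|(I+N_\infty\mathcal E_\infty)^{-1}\|\le C$. The number $\langle\kappa_\infty,(I+N_\infty\mathcal E_\infty)^{-1}N_\infty\kappa_\infty\rangle$ is real.*

*Proof.* Suppose $f+N_\infty\mathcal E_\infty f=N_\infty h$. By (4.2), with $h-\mathcal E_\infty f$ in place of $h$,
$$
f=\omega(D)\Big(\frac{\pi h}c-\frac f{1-e^s-i0}\Big).
$$
Both $f$ and the convolution kernel of $\omega(D)$ are Paley–Wiener functions, and $1/(1-e^s)$ is analytic for $0<\operatorname{Im}s<2\pi$. We may therefore move the integration to $\operatorname{Im}s=\pi$. For $f_\pi(s)=f(s+i\pi)$ this gives
$$
f_\pi=\omega(D)\Big(\frac{\pi h_\pi}c-\frac{f_\pi}{1+e^s}\Big),\qquad \hat h_\pi=e^{\pi\xi}\hat h\ \text{ on }\Xi. \tag{4.3}
$$

This is the Euler equation of Lemma 4.1 for the space $L^2(\mathbb R,c\,ds/\pi)$, the operator $Lg=\frac c\pi\big((1+e^s)^{-1/2}g\big)^\wedge$, and $p=e^{\pi\xi}\hat h$. So its solution is unique, and $f_\pi=\int e^{-i\xi s}\gamma\,d\delta_\infty$ with $\|\gamma\|_{L^2(|\delta_\infty|)}\le C\|h\|$. Since $\Xi$ is bounded, $\|f\|\le C\|h\|$.

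Taking $h=0$ and using the Fredholm alternative, we see that $I+N_\infty\mathcal E_\infty$ is invertible. Its inverse equals $I-(I+N_\infty\mathcal E_\infty)^{-1}N_\infty\mathcal E_\infty$, which gives the bound.

For $h=\kappa_\infty$ we can take $\pi h_\pi/c=\kappa(s+i\pi)=i/(2\cosh(s/2))$. The operator $\omega(D)$ is real, so by uniqueness in (4.3) the function $f_\pi$ is purely imaginary on $\mathbb R$. Hence $\langle\kappa_\infty,f\rangle=\frac c\pi\int\kappa(s+i\pi)f_\pi(s)\,ds$ is real. ∎

### 4.3 The main estimate

**Theorem 4.3.** *There are $\varepsilon_0,C>0$, depending only on $W,c,\beta,\Lambda$, with the following property. Let $b$ be as above and let $P$ be a finite positive singular measure on $W$. Let $v_n$ be backgrounds with levels greater than $\max W$, let $\nu_n$ be finite positive measures on $W$, and let $t_n\to\infty$. Put*
$$
\delta_n=(b-1)\sigma_{v_n}+P+\nu_n,\qquad x_n=e^{-t_n},
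$$
*and assume that:*

1. *$v_n\le\Lambda$, $|\delta_n|(W)\le\Lambda$, and $|\psi_\lambda^{(n)}|\le\Lambda$ for $\lambda\in W$;*
2. *$\tilde v_n(t_n+\cdot)\to c$ in $C^1_{loc}(\mathbb R)$;*
3. *$\nu_n$ converges weakly to a measure bounded by $\varepsilon\,d\lambda$, where $0\le\varepsilon\le\varepsilon_0$.*

*Then $I+K^{(n)}_{x_n}\delta_n$ is invertible for large $n$, and the corresponding values of (3.6) satisfy*
$$
\limsup_{n\to\infty}|\operatorname{Im}M^{(n)}(x_n)-c|\le C\varepsilon .
$$

*Proof.* Write $V_n=\tilde v_n(t_n+\cdot)$, $\Psi_{n,\lambda}=\psi_\lambda^{(n)}(t_n+\cdot)$, and $h^{[n]}(\lambda)=\langle h,\Psi_{n,\lambda}\rangle$.

**Step 1: reduction to an equation in $\mathcal B$.** On $L^2(\mathbb R_-,V_nds/\pi)$ define $L_ng=(gV_n/\pi)^{[n]}$. Proposition 3.2(3) gives $\int_W|L_ng|^2d\sigma_{v_n}\le\|g\|^2$. Also $(\delta_n)_-\le(1-\beta)\sigma_{v_n}$. So Lemma 4.1 applies with $p=h^{[n]}$. Put
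$$
N_nh=\int\Psi_{n,\lambda}\,\gamma(\lambda)\,d\delta_n(\lambda).
$$
Then $\langle\bar h,N_nh\rangle$ is the minimum (4.1).

Let $\mathcal E_nf=V_nef/\pi$ and $\kappa_n=V_n\kappa/\pi$. The substitution $y=x_ne^{-s}$ gives $x_n^{1/2}\phi_{x_n}^{(n)}=\kappa_n^{[n]}$ and
$$
K^{(n)}_{x_n}(\lambda,\lambda')=\frac1\pi\int_{\mathbb R_-}\Psi_{n,\lambda}\Psi_{n,\lambda'}V_n\,ds+\langle\mathcal E_n\Psi_{n,\lambda},\Psi_{n,\lambda'}\rangle .
$$
The first term is the kernel of $L_nL_n^*$. In terms of $f=\int\Psi_{n,\lambda}\gamma\,d\delta_n$, the equation $(I+K^{(n)}_{x_n}\delta_n)\gamma=h^{[n]}$ therefore becomes $f=N_n(h-\mathcal E_nf)$, and $\gamma$ is determined by $f$ and $h$. Consequently $I+K^{(n)}_{x_n}\delta_n$ is invertible if $I+N_n\mathcal E_n$ is, and then
$$
M^{(n)}(x_n)=m^{(n)}(x_n)-\langle\kappa_n,(I+N_n\mathcal E_n)^{-1}N_n\kappa_n\rangle. \tag{4.4}
$$

By assumptions 1 and 2, $\mathcal E_n\to\mathcal E_\infty$ and $\kappa_n\to\kappa_\infty$ in norm. By (3.3), the functions $\Psi_{n,\lambda}$ are bounded together with two derivatives, so they lie in a fixed compact subset of $\mathcal B$. Lemma 4.1 shows that the symmetric operators $N_n$ map the unit ball of $\mathcal B'$ into a fixed compact set. Hence $\{N_n\}$ is precompact in norm. We claim that every limit point $N$ satisfies
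$$
0\le\langle\bar h,(N-N_\infty)h\rangle\le C\varepsilon\|h\|^2,\qquad h\in C_0^\infty(\mathbb R). \tag{4.5}
$$

**Step 2: the lower bound.** Let $B_n$ be the operator on $L^2(\mathbb R)$ with the kernel $\sqrt{V_n(s)V_n(s')}\big/\big(2\pi\cosh\frac{s-s'}2\big)$. Apart from its null space, it is a copy of $G_{v_n}$. It converges strongly to $c/\cosh\pi D$. Since $b$ is continuous, $\mathcal D_n=(b-1)(B_n)$ converges strongly to $\omega(D)$.

For $q\in C_0^\infty$ put $q_n=(\pi/V_n)^{1/2}q$. By Proposition 3.2(3),
$$
\int|q^{[n]}|^2(b-1)\,d\sigma_{v_n}=(\mathcal D_nq_n,q_n)_{L^2}\to\int|\hat q|^2d\delta_\infty. \tag{4.6}
$$
Removing $P+\nu_n$ from $\delta_n$ can only lower the minimum (4.1). After the removal the minimum equals
$$
(\mathcal D_nh_n,h_n)_{L^2}-\big((I+\Pi\mathcal D_n\Pi)^{-1}\Pi\mathcal D_nh_n,\ \Pi\mathcal D_nh_n\big)_{L^2},
$$
where $h_n=(\pi/V_n)^{1/2}h$ and $\Pi$ is the projection onto $L^2(\mathbb R_-)$. Because $I+\Pi\mathcal D_n\Pi\ge\beta$, the inverses converge strongly. So this expression tends to $\langle\bar h,N_\infty h\rangle$.

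**Step 3: the upper bound.** Let $P^*$ be the sum of the images of $P$ under $\lambda\mapsto\pm k(\lambda,c)$. It is a singular measure.

The pairs $(g,\hat g)$ with $g\in C_0^\infty(\mathbb R_-)$ are dense in $L^2(\mathbb R_-)\oplus L^2(P^*)$. Indeed, suppose $(g_1,F)$ is orthogonal to all of them. Then the sum of $\bar F\,dP^*$ and a suitable $L^2$ function has a Fourier transform that vanishes on a half-line. By the F. and M. Riesz theorem this sum is absolutely continuous. So $F=0$, and then $g_1=0$.

Fix $\eta>0$. By this density, we can approximate the minimizer of the model problem by some $g\in C_0^\infty(\mathbb R_-)$ such that $q=h-cg/\pi$ satisfies
$$
\|g\|^2+\int|\hat q|^2d\delta_\infty\le\langle\bar h,N_\infty h\rangle+\eta,\qquad \|g\|\le C\|h\|+\eta,\qquad \int|\hat q|^2dP^*\le\eta .
$$
In the $n$-th problem use the trial function $g_n=cg/V_n$. Then $h^{[n]}-L_ng_n=q^{[n]}$ and $\|g_n\|\to\|g\|$.

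Let $k=k(\lambda,c)$. By (3.3) and assumption 2, $\Psi_{n,\lambda}''+k^2\Psi_{n,\lambda}\to0$ locally uniformly in $s$ and uniformly in $\lambda\in W$. Thus $\Psi_{n,\lambda}(s)=\operatorname{Re}(Z_n(\lambda)e^{iks})+o(1)$ with $|Z_n|\le C$. It follows that, uniformly on $W$,
$$
|q^{[n]}(\lambda)|^2\le C\big(|\hat q(k)|^2+|\hat q(-k)|^2\big)+o(1).
$$
The main term on the right is a fixed continuous function of $\lambda$. In the limit, therefore, $P$ contributes at most $C\eta$ to the functional, and $\nu_n$ contributes at most
$$
C\varepsilon\int_\Xi|\hat q|^2d\xi\le C\varepsilon(\|h\|+\eta)^2 .
$$
Using (4.6) and letting $\eta\to0$, we obtain (4.5).

**Step 4: conclusion.** By (4.5), $\limsup\|N_n-N_\infty\|\le C\varepsilon$. If $\varepsilon_0$ is small, Lemma 4.2 shows that $I+N_n\mathcal E_n$ is invertible for large $n$. It also shows that the last term of (4.4) is within $C\varepsilon+o(1)$ of a real number. Finally, $\operatorname{Im}m^{(n)}(x_n)=v_n(x_n)\to c$. ∎

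## 5 Two deformations of an admissible state

### 5.1 Replacing a part of the spectral measure

**Proposition 5.1.** *Let $(v,W,b,P)$ be admissible with weight $w$. Let $f$ be continuous and zero outside $W$, with $0\le f<b$. Let $\mathcal K$ be a convex set of measures of the form $g\sigma_v+Q$, where $g\ge0$ is continuous and zero outside $W$, and $Q\ge0$ is a finite singular measure on $W$. Suppose that a sequence in $\mathcal K$ converges weakly to $f\sigma_v$.*

*Then there is $g\sigma_v+Q\in\mathcal K$ such that $(v,W,b-f+g,P+Q)$ is admissible. Its weight can be made arbitrarily close to $w$ in $L^2$.*

*Proof.* Let $g_n\sigma_v+Q_n\to f\sigma_v$ be the given sequence. We make the replacement in $\ell$ steps. Starting from $(b_0,P_0)=(b,P)$, each step has the form
$$
b_{i+1}=b_i-f/\ell+g_n/\ell,\qquad P_{i+1}=P_i+Q_n/\ell, \tag{5.1}
$$
with $n$ chosen large depending on the step.

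We use Theorem 4.3 with $v_n=v$, with $b_i-f/\ell$ in place of $b$, with $P_i$ in place of $P$, and with $\nu_n=(g_n\sigma_v+Q_n)/\ell$. Its constants can be fixed in advance. First, $b_i-f/\ell\ge\beta:=\min\{1/2,\min(b-f)\}$. Second, as long as the $i$-th state is admissible, (3.7) and the positivity of $\rho_v$ provide a bound $\Lambda$ that depends only on $v$ and $W$. Now choose $\ell$ so large that $\varepsilon=\ell^{-1}\max(f\rho_v)$ satisfies $\varepsilon\le\varepsilon_0$ and $c+C\varepsilon<1$.

Suppose the $i$-th state is admissible with weight $w_i$, and fix $\vartheta$ with $\max\{\sup w_i,\,c+C\varepsilon\}<\vartheta<1$. Assume that for infinitely many $n$ the state (5.1) has a point $x_n$ where invertibility fails or where $\operatorname{Im}M>\vartheta$.

If $x_n\to0$ along a subsequence, this contradicts Theorem 4.3. Otherwise it contradicts Remark 3.5, because the perturbations $\delta$ of the states (5.1) converge weakly to that of the $i$-th state.

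So (5.1) is admissible for large $n$. By Remark 3.5 its weight converges to $w_i$ pointwise, and hence in $L^2$. After $\ell$ steps the added measure is an average of elements of $\mathcal K$. ∎

### 5.2 Oscillating the weight and raising the level

**Proposition 5.2.** *Let $(v,W,b,P)$ be admissible with weight $w$. Let its level $c$ satisfy (3.5), and let $c<c'<1$. Then $a$ in (3.4) can be chosen so that $(v_n,W,b,P)$ is admissible for large $n$, its weight $w_n$ converges to $w$ weakly in $L^2$, and*
$$
\liminf_{n\to\infty}\|w_n\|^2_{L^2}\ge\|w\|^2_{L^2}+\frac1{40}\int w^2(1-w)^2dx. \tag{5.2}
$$

*Proof.* Fix $x>0$. For $\zeta\in\mathbb C$ let $M_x(\zeta)$ be the value of (3.6) after the replacement
$$
K_x\to K_x+\frac\zeta x\,u\otimes u,\qquad \phi_x\to\phi_x+\frac\zeta x\,u,\qquad m(x)\to m(x)+\zeta, \tag{5.3}
$$
where $u(\lambda)=u_\lambda(x)$. Put
$$
p=\frac1x\int u\,(I+K_x\delta)^{-1}u\,d\delta,\qquad q=\int\phi_x\,(I+K_x\delta)^{-1}u\,d\delta .
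$$
By the rank one resolvent formula, the new operator is invertible when $1+\zeta p\ne0$, and
$$
M_x(\zeta)=M(x)+\frac{\zeta(1-q)^2}{1+\zeta p}. \tag{5.4}
$$

On the line $\operatorname{Im}\zeta=-v(x)$ all the data (5.3) are real, and hence so is $M_x(\zeta)$. Suppose $w(x)>0$. Then $v(x)>0$, and $M_x$ is a Möbius map of the half-plane $\operatorname{Im}\zeta>-v(x)$ onto the upper half-plane. Its pole lies on the boundary line or at infinity, and it is a hyperbolic isometry. Therefore
$$
|p|\le1/v(x),\qquad |M_x'(0)|=w(x)/v(x).
$$

Take $a\in C_0^\infty$ supported in the open set $\{w>0\}$, with $0\le a\le v(1-w)/4$. On the circle $|\zeta|=a(x)$ we have $1+\zeta p\neq0$, and (5.4) gives
$$
\operatorname{Im}M_x(\zeta)\le w+w(1-w)/3 . \tag{5.5}
$$
The supremum of the right side over $x$ is less than $1$. The mean of $\operatorname{Im}M_x$ over the circle is $w$. By Parseval's identity, the mean of $(\operatorname{Im}M_x)^2$ is at least $w^2+\frac12(aw/v)^2$. We choose $a$ so close to $v(1-w)/4$ in measure on $\{w>0\}$ that
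$$
\tfrac12\int(aw/v)^2dx\ge\tfrac1{40}\int w^2(1-w)^2dx .
$$

Uniformly in $x$, and in $F$ from a compact subset of $C_0^\infty(\mathbb R)$,
$$
\frac1\pi\int\frac{F(y)\cos ny}{y-x-i0}\,dy=iF(x)e^{inx}+o(1).
$$
We combine this with Proposition 3.3, whose bound $|u_\lambda^{(n)}(y)|\le Cy^{1/2}$ controls the integrals near $y=0$. For each $x_0>0$, uniformly in $x\ge x_0$, the data $K_x^{(n)},\phi_x^{(n)},m^{(n)}(x)$ differ by $o(1)$ from (5.3) with $\zeta=ia(x)e^{inx}$.

Also $(b-1)\sigma_{v_n}+P\to\delta$ weakly, by Section 3.1. Apply Remark 3.5 along subsequences on which $x_n$ and $e^{inx_n}$ converge. We obtain invertibility on $[x_0,\infty)$ for large $n$, and uniformly there
$$
w_n(x)=\operatorname{Im}M_x\big(ia(x)e^{inx}\big)+o(1). \tag{5.6}
$$

Now let $x_n=e^{-t_n}\to0$. Along a subsequence, $\tilde v_n(t_n+\cdot)$ converges in $C^1_{loc}$ to a constant in $[c,c']$. Proposition 3.3 supplies assumption 1 of Theorem 4.3. That theorem, with $\nu_n=0$, gives invertibility at $x_n$ and $\limsup w_n(x_n)\le c'$.

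Together with (5.5) and (5.6), this proves admissibility for large $n$. Averaging over the fast phase in (5.6) gives the weak convergence and (5.2). ∎

## 6 Solution of the inverse problem

### 6.1 Simple spectrum

**Theorem 6.1.** *Let $\sigma$ be a finite positive measure on $(0,1)$ that charges every subinterval, and let $0<\eta<1$. There is a measurable set $J\subset(0,1)$ with $|J|>1-\eta$ such that $\sigma_{\chi_J}$ and $\sigma$ have the same null sets. Thus $\mathcal H_{J,-J}^*\mathcal H_{J,-J}$ is unitarily equivalent to multiplication by $\lambda^2$ in $L^2(\sigma)$.*

*Proof.* Let $\sigma_s$ be the singular part of $\sigma$. Let $S$ be a Borel set such that the absolutely continuous part of $\sigma$ is equivalent to $\chi_S\,d\lambda$.

Choose compact intervals $W_j\subset\operatorname{int}W_{j+1}$ with union $(0,1)$. Choose strictly increasing levels $c_j\to1$ with
$$
c_1>1-\eta/2,\qquad c_j\ge\tfrac12(1+\max W_j),\qquad C_{W_j}(1-c_j)<2^{-j}.
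$$
We construct admissible states $(v_j,W_j,b_j,P_j)$ of level $c_j$. Their weights and measures are denoted by $w_j$ and $\tau_j=\sigma_{w_j}$, and $\rho_j=\rho_{v_j}$. Start with $b_1=1$, $P_1=0$, and a background $v_1\le c_1$ with $\int v_1>1-\eta/2$. This state is admissible, with $w_1=v_1$.

**The inductive step.** Choose a continuous $f_j$, zero outside $W_j$, with $0\le f_j<b_j$ and
$$
\int_{W_j\setminus S}(b_j-f_j)\rho_j\,d\lambda\le2^{-j},\qquad \int_Sf_j\rho_j\,d\lambda\le2^{-j},\qquad |S\cap\{f_j>0\}|\le2^{-j}. \tag{6.1}
$$
To do this, take a compact subset of $\operatorname{int}W_j\setminus S$ of nearly full measure. Let $f_j/b_j$ be close to $1$ on it and vanish outside a small neighborhood of it.

Let $\mathcal K_j$ consist of the measures $g\sigma_{v_j}+Q$ of the form in Proposition 5.1 for which $Q$ is equivalent to $\sigma_s|_{W_j}$ and
$$
\int_{W_j\setminus S}g\rho_j\,d\lambda\le2^{-j}. \tag{6.2}
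$$
This set is convex. Since $\sigma$ charges every interval, $f_j\sigma_{v_j}$ is a weak limit of positive measures on $W_j$ that are absolutely continuous with respect to $\sigma$. Approximate their Lebesgue densities in $L^1$ by continuous functions vanishing outside $W_j$, and add small multiples of $\sigma_s|_{W_j}$. This shows that $f_j\sigma_{v_j}$ is a weak limit of elements of $\mathcal K_j$.

Apply Proposition 5.1. Then apply Proposition 5.2 with $c'=c_{j+1}$ and $n$ large, and enlarge $W_j$ to $W_{j+1}$. The result is an admissible state with
$$
b_{j+1}=b_j-f_j+g_j,\qquad P_{j+1}=P_j+Q_j,\qquad \max_{W_j}|\rho_{j+1}/\rho_j-1|\le2^{-j}. \tag{6.3}
$$
The last bound comes from Proposition 3.3. The two deformations also allow us to require
$$
|(w_{j+1}-w_j,w_i)_{L^2}|\le2^{-j}\quad(i\le j),\qquad \Big|\int(w_{j+1}-w_j)\,dx\Big|\le\eta2^{-j-1}, \tag{6.4}
$$
$$
\|w_{j+1}\|^2\ge\|w_j\|^2+\frac1{40}\int w_j^2(1-w_j)^2dx-2^{-j}. \tag{6.5}
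$$

**Convergence of the weights.** Since $0\le w_j\le\chi_{(0,1)}$, inequality (6.5) shows that $\|w_j\|^2$ converges and that $\int w_j^2(1-w_j)^2\to0$. By (6.4), for $l>j$,
$$
\|w_l-w_j\|^2\le\|w_l\|^2-\|w_j\|^2+2^{2-j}.
$$
Hence $w_j$ converges in $L^2$ to a characteristic function $\chi_J$, and $|J|>1-\eta$. By Section 3.1, $\tau_j\to\sigma_{\chi_J}$ weakly.

**Convergence of the spectral measures.** Fix $i$ and restrict all measures to $W_i$. For $j\ge i$ write
$$
\tau_j=\tau_j^S+\chi_{W_i\setminus S}\,b_j\rho_j\,d\lambda,\qquad \tau_j^S=\chi_Sb_j\rho_j\,d\lambda+P_j .
$$
By (6.1)–(6.3), the mass of the second term in $\tau_j$ tends to $0$.

By (3.7), (6.1) and (6.3), the negative part of $\tau^S_{j+1}-\tau^S_j$ has mass at most $2^{1-j}$. The total masses are bounded, so $\tau_j^S$ converges in total variation to a measure $\tau^S$. Each $\tau_j^S$ is absolutely continuous with respect to $\sigma$, and hence so is $\tau^S$.

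Conversely, $\tau^S\ge P_{i+1}$, and $P_{i+1}$ is equivalent to $\sigma_s$ on $W_i$. By (6.1) and the Borel–Cantelli lemma, for a.e. $\lambda\in S\cap W_i$ we have $f_j(\lambda)=0$ for all large $j$. At such points $b_j(\lambda)$ is eventually nondecreasing, while $\rho_j(\lambda)$ has a positive limit by (6.3). So the density of $\tau^S$ is positive a.e. on $S\cap W_i$. Thus $\tau^S$ is equivalent to $\sigma$ on $W_i$.

On $\operatorname{int}W_i$ the measure $\tau^S$ coincides with $\sigma_{\chi_J}$, and $i$ is arbitrary. By (3.1) and Theorem 2.1, $\sigma_{\chi_J}$ has no mass outside $(0,1)$. So $\sigma_{\chi_J}$ is equivalent to $\sigma$. The last assertion follows from (3.1) and Lemma 3.1. ∎

### 6.2 Higher multiplicity and main result

The following change of variables is in the spirit of [4].

**Lemma 6.2.** *Let $J_0\subset(0,1)$, $E_0=-J_0$, and $d\in\{1,2,\dots,\infty\}$. There are disjoint sets $J,E$ such that $\mathcal H^*_{J,E}\mathcal H_{J,E}$ is unitarily equivalent to the direct sum of $d$ copies of $\mathcal H^*_{J_0,E_0}\mathcal H_{J_0,E_0}$.*

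*Proof.* For finite $d$ let $\varphi(x)=x-\sum_{i=1}^{d-1}(x-i)^{-1}$, $r_0=1$, and $r_i=(x-i)^{-1}$. For $d=\infty$ let $\varphi(x)=-\cot x$ and $r_i=(x-\pi i)^{-1}$, where $i$ runs over $\mathbb Z$. In both cases
$$
\varphi(x)-\varphi(y)=(x-y)\sum_ir_i(x)r_i(y). \tag{6.6}
$$

Let $x_l$ be the $d$ solutions of $\varphi(x)=\alpha\in\mathbb R$. The matrix $r_i(x_l)/\sqrt{\varphi'(x_l)}$ is unitary. For finite $d$ this follows from (6.6). For $d=\infty$ it is the Laurent matrix $\sin x_0/(x_0+\pi(l-i))$ with $0<x_0<\pi$, whose symbol is unimodular.

Hence $\mathcal U(f_i)=\sum_ir_i\cdot(f_i\circ\varphi)$ is a unitary map of $L^2(\mathbb R;\mathbb C^d)$ onto $L^2(\mathbb R)$. It carries functions supported on $J_0$ and $E_0$ onto functions supported on $J=\varphi^{-1}(J_0)$ and $E=\varphi^{-1}(E_0)$. By (6.6),
$$
\frac1{x-y}=\sum_i\frac{r_i(x)r_i(y)}{\varphi(x)-\varphi(y)},
$$
which means that $\mathcal H_{J,E}=\mathcal U(\mathcal H_{J_0,E_0}\otimes I)\mathcal U^*$. ∎

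**Theorem 6.3.** *Let $T\ge0$ be an operator on a separable Hilbert space, with $\|T\|=1$ and with uniform multiplicity $d\in\{1,2,\dots,\infty\}$. The following are equivalent.*

1. *There are disjoint measurable sets $J,E\subset\mathbb R$ such that $T$ is unitarily equivalent to $\mathcal H_{J,E}^*\mathcal H_{J,E}$.*
2. *$\operatorname{Sp}T=[0,1]$, and neither $0$ nor $1$ is an eigenvalue of $T$.*

*Proof.* By Theorem 2.1, statement 1 implies statement 2. Under statement 2, $T^{1/2}$ is the direct sum of $d$ copies of multiplication by $\lambda$ in $L^2(\sigma)$, where $\sigma$ satisfies the assumptions of Theorem 6.1. Apply that theorem and Lemma 6.2. ∎

**Corollary 6.4.**

1. *Every positive contraction on a separable Hilbert space that has neither $0$ nor $1$ as an eigenvalue is unitarily equivalent to a direct summand of some $\mathcal H^*_{J,E}\mathcal H_{J,E}$.*
2. *Every measurable function $\mathfrak n:(0,1)\to\{0,1,\dots,\infty\}$ is the multiplicity function of the absolutely continuous part of some $\mathcal H^*_{J,E}\mathcal H_{J,E}$.*

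*Proof.* For the first statement, apply Theorem 6.3 with $d=\infty$ to the sum of Lebesgue measure and a scalar spectral measure of maximal type of the given operator.

For the second, use Theorem 6.1 to find, for each $i\ge1$, a set $J_i\subset(0,1)$ such that $\mathcal H_{J_i,-J_i}^*\mathcal H_{J_i,-J_i}$ has simple spectrum and absolutely continuous part of type $\chi_{\{\mathfrak n\ge i\}}d\lambda$. Adding dense atoms to the target measure makes that theorem applicable.

Put $J=\bigcup_i(4^i+J_i)$ and $E=\bigcup_i(4^i-J_i)$. Expanding the kernel in a geometric series shows that the block of $\mathcal H_{J,E}$ with indices $i\ne l$ has trace norm $O(|4^i-4^l|^{-1})$. These norms are summable. So $\mathcal H_{J,E}^*\mathcal H_{J,E}$ differs from the direct sum of the operators $\mathcal H_{J_i,-J_i}^*\mathcal H_{J_i,-J_i}$, suitably translated, by a trace class operator. By the Kato–Rosenblum theorem [7, Theorem X.4.4], their absolutely continuous parts are unitarily equivalent. ∎

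## Appendix A. Asymptotics of $\psi_\lambda$

### A.1 Proof of Proposition 3.2

The Cauchy–Schwarz inequality in (3.2) gives
$$
|\psi_\lambda(t)|+|\partial_\lambda\psi_\lambda(t)|\le C(e^{t/2}+e^t). \tag{A.1}
$$
Here $C$ depends only on $\sup v$ and on a positive lower bound for $\lambda$.

**Statement 1.** The function $\psi=\psi_\lambda$ is analytic for $|\operatorname{Im}t|<\pi$. Since $u_\lambda-\lambda^{-1}$ is the Cauchy transform of an $L^2$ function, $e^{-t}\psi(t)-\lambda^{-1}e^{-t/2}$ is bounded in $L^2$ on horizontal lines. The Sokhotski–Plemelj formula gives $\psi(t+i\pi)+\psi(t-i\pi)=2\tilde v\psi/\lambda$, that is,
$$
\tfrac12\big(\psi(t+i\pi)+\psi(t-i\pi)\big)-\cosh(\pi k_*)\,\psi(t)=\lambda^{-1}(\tilde v(t)-c_*)\,\psi(t). \tag{A.2}
$$
Define $R$ by
$$
\hat R(\xi)=\frac{k_*^2-\xi^2}{\cosh\pi\xi-\cosh\pi k_*}.
$$
This function is analytic for $|\operatorname{Im}\xi|<2$ and decays exponentially. So $R$ and $\partial_{k_*}R$ are $O(e^{-3|t|/2})$.

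Convolve (A.2) with the function whose Fourier transform is $e^{-\epsilon\xi^2}\hat R(\xi)$. It is entire and is $O(e^{-3|\operatorname{Re}t|/2})$ in the strip, so the contours can be shifted by $\pm i\pi$. Letting $\epsilon\to0$ gives (3.3).

**Statement 2.** Take $c_*=c$ and call the right side of (3.3) $F$. The function $(\tilde v-c)\psi$ is supported on a left half-line. By (A.1), $F$ and $\partial_\lambda F$ are $O(e^{-3t/2})$ as $t\to\infty$.

The function $Z=\psi-i\psi'/k$ satisfies $Z'=ikZ-iF/k$. Hence $A(\lambda)=\lim_{t\to\infty}Z(t)e^{-ikt}$ exists and is $C^1$ in $\lambda$. Together with (A.1), this proves the statement.

**Statement 3.** Suppose $f$ vanishes near $y=0$, and write $f=Xf_1$. By Lemma 3.1,
$$
(Uf)(\lambda)=\int\frac{(Uf_1)(\lambda')}{\lambda+\lambda'}\,d\sigma_v(\lambda')=\int f_1u_\lambda\,d\mu_v .
$$
This is the required formula. The general case follows by approximation, because $\psi_\lambda$ is bounded.

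**Statement 4.** Let $g$ be a Schwartz function with $\hat g$ supported in $(0,\infty)$, and put $g_t=g(\cdot-t)$. Let $\chi$ be continuous with compact support in $(0,c)$. We let $t\to\infty$ in the identity
$$
\int\chi\,|Ug_t|^2d\sigma_v=(\chi(G_v)g_t,g_t).
$$
On the left we use statements 2 and 3. On the right, the translates of $G_v$ converge strongly to $c/\cosh\pi D$, as in Step 2 of Theorem 4.3. The result is
$$
\frac{c^2}{4\pi^2}\int\chi\,|A|^2|\hat g(k)|^2d\sigma_v=\frac c{2\pi^2}\int\chi\,|\hat g(k)|^2|\partial_\lambda k|\,d\lambda .
$$
Hence $|A|^2d\sigma_v=2c^{-1}|\partial_\lambda k|\,d\lambda$ on $(0,c)$. Since $\sigma_v$ is finite, $|A|^{-2}$ is locally integrable. As $A$ is $C^1$, it has no zeros. ∎

### A.2 Proof of Proposition 3.3

The $v_n$ are uniformly bounded and converge weak-$*$ to $v$. The norms of $u_\lambda^{(n)}$ in $L^2(\mu_{v_n})$ are bounded, so by (3.2) these functions form a normal family.

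Let $\lambda_n\to\lambda$. Any locally uniform limit of $u^{(n)}_{\lambda_n}$ lies in $L^2(\mu_v)$ and satisfies (3.2). Here the part of the integral over $(0,\epsilon)$ is $O(\epsilon^{1/2})$ uniformly in $n$. The limit therefore equals $u_\lambda$, which proves the first assertion.

Choose $s_0$ such that $\tilde v=c$ and $a(e^{-s})=0$ for $s\ge s_0$. Fix $t_1>s_0$ and let $n>t_1$. For $t\ge t_1$, use (3.3) with $c_*=\tilde v_n(t)$. Denote its right side by $F(t)$, and put
$$
k(t)=k(\lambda,\tilde v_n(t)),\qquad Z_n=\psi^{(n)}_\lambda-i(\psi_\lambda^{(n)})'/k(t).
$$
Then
$$
\big|\,|Z_n|'\big|\le\big(|F|+|k'(t)|\,|Z_n|\big)/k(t),\qquad |Z_n(t)|\to|A^{(n)}(\lambda)|\quad(t\to\infty).
$$
By (3.5), $k(t)$ stays in a compact subset of $(0,\infty)$ that depends only on $W$. Put $Y_n=\sup_{t\ge t_1}|Z_n|$, which is finite by Proposition 3.2(2).

To estimate $\int_{t_1}^\infty|F|\,dt$, split the integration over $s$ in (3.3) into three parts.

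- On $s\ge t_1$ the function $\tilde v_n$ is monotone with total variation $c'-c$. This part contributes at most $C'(c'-c)Y_n$, where $C'$ depends only on $W$.
- On $s_0\le s\le t_1$ the integrand vanishes unless $t\ge n$. By (A.1), this part contributes $o(1)$ as $n\to\infty$.
- On $s\le s_0$, (A.1) bounds the contribution by $C''e^{-3t_1/2}$, where $C''$ does not depend on $n$ or $t_1$.

The term with $k'(t)$ obeys the same bound as the first part. After enlarging the constants we obtain, uniformly in $\lambda\in W$,
$$
\sup_{t\ge t_1}\big||Z_n(t)|-|Z_n(t_1)|\big|\le C'(1-c)Y_n+C''e^{-3t_1/2}+o(1).
$$
Take $C_W\ge4C'$. Then the term with $Y_n$ can be absorbed, and
$$
Y_n\le2|Z_n(t_1)|+2C''e^{-3t_1/2}+o(1).
$$
By the first assertion, $Z_n(t_1)\to Z(t_1)$. Together with (A.1), this proves the uniform bound on $\psi^{(n)}_\lambda$.

Letting $n\to\infty$ and then $t_1\to\infty$ gives
$$
\limsup_{n\to\infty}\,\max_W\big||A^{(n)}|/|A|-1\big|\le2C'(1-c)\le\tfrac12 .
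$$
When $c$ is replaced by $c'$, the factor $|\partial_\lambda k|/c$ in the formula for $\rho_v$ changes by a factor $1+O(1-c)$, with a constant depending only on $W$. The last assertion follows after increasing $C_W$. ∎
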